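# Nonlinear lower bounds on face numbers, and Kalai's generalized upper bound conjecture for polytopes with many facets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinman bounded the face numbers of a shellable, strongly regular CW sphere or ball below by a linear function of its number of facets. We add to his bound a nonlinear term with the best possible exponent. For polytopes we obtain a sharp result: if n ≥ D³, every D-polytope with at least as many facets as the cyclic polytope C(D,n) has at least as many faces in every dimension. This proves Kalai's generalized upper bound conjecture in that range. We also remove shellability from Hinman's inequality for polytopal complexes, and disprove Kalai's conjecture for Eulerian lattices.

## 1. Introduction

Complexes have dimension d and m = f_d facets. The *rank* of a face is its dimension plus one. When counting k-faces we write

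$$D=d+1,\quad i=\lfloor D/2\rfloor,\quad r=k+1,\quad \kappa=D-r,\quad \rho=\rho_k=\tfrac12\Big[\tbinom{D-i}{\kappa}+\tbinom{i}{\kappa}\Big].$$

### Previous results

Hinman [H3, Theorem 3.4] proved that every shellable, strongly regular CW d-sphere or d-ball X satisfies

$$f_k(X)\ \ge\ \rho_k m+\tfrac12 f_k(\partial X). \tag{1}$$

This extended his answer [H1] to Bárány's question on polytopes. For polytopes he showed in [H2] that one may add a sum of Grassmann angles, and hence the constant $\binom{D-1}{k+1}$. He also showed there that

$$f_k(C(D,n))=\rho_k f_{D-1}(C(D,n))+f_k(C(D-2,n))\qquad(k\le D-3). \tag{2}$$

So the coefficient ρ_k is optimal, and [H3, §4] raises the question of nonlinear improvements.

Kalai [Kal] proved that a *simplicial* D-polytope with at least as many facets as C(D,n) has at least as many k-faces for every k. Björner [Bj] refined this, again in the simplicial case. Kalai conjectured the same statement for all polytopes, and even for all Eulerian lattices. Both conjectures are listed as open in [H3], which adds the conjecture for shellable, strongly regular spheres.

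### New results

**Theorem A.** For each d ≥ 3 there is c_d > 0 such that every shellable, strongly regular CW d-sphere or d-ball X satisfies, for all 0 ≤ k ≤ d−2,

$$f_k(X)\ \ge\ \rho_k m+\tfrac12 f_k(\partial X)+c_d\,m^{\min(k+1,\,i-1)/i}.$$

The exponent is optimal for every d and k. Indeed, C(D,n) has Θ(n^i) facets, and the last term of (2) has order $n^{\min(k+1,i-1)}$. For balls, delete one facet. For k ≥ d−1 nothing can be added, since simplicial complexes give equality in (1).

**Theorem B.** Let D ≥ 4 and n ≥ D³, and put $m^*=f_{D-1}(C(D,n))$. Every convex D-polytope P with $m\ge m^*$ facets satisfies

$$f_k(P)\ \ge\ f_k(C(D,n))+\rho_k\,(m-m^*)\qquad(0\le k\le D-1).$$

If f_k(P) = f_k(C(D,n)) for some k ≤ D−3, then P is simplicial and neighborly with n vertices.

**Theorem C.** Inequality (1) holds for every polytopal complex in a Euclidean space that is homeomorphic to a sphere or ball of dimension d ≥ 1, whether or not it is shellable.

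**Proposition D.** Kalai's conjecture fails for Eulerian lattices of rank 6.

We do not settle Kalai's conjecture for polytopes when n < D³, nor Hinman's conjecture in its exact form. Theorem A is proved in §3, independently of §§4–7.

## 2. A form of Macaulay's theorem

**Lemma 1.** Let (A_s) be the Hilbert function of a standard graded algebra, let ν ≥ 0 be an integer, and let θ ≤ 1. If $A_t\ge\theta\binom{\nu+t}{t}$, then $A_s\ge\theta\binom{\nu+s}{s}$ for all s ≤ t. Moreover, $A_{t-1}\ge\frac12A_t^{(t-1)/t}$ for t ≥ 2.

*Proof.* By Macaulay's theorem [St, II.2], taking the first A_s monomials of each degree s in colex order gives an order ideal. Its part in the variables y_1,…,y_{ν+1} has $A'_s=\min\{A_s,\binom{\nu+s}{s}\}$ elements of degree s.

Weight each pair (u, uy_j) by the exponent of y_j in uy_j. Double counting gives sA′_s ≤ (ν+s)A′_{s−1}. Thus $A'_s/\binom{\nu+s}{s}$ is nonincreasing, which is the first claim.

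For the second, take ν minimal with $A_t\le\binom{\nu+t}{t}$. Then $\nu\le tA_t^{1/t}$ and A_{t−1} ≥ tA_t/(ν+t). ∎

## 3. Proof of Theorem A

### 3.1. Lattice facts

Each interval of faces is a graded lattice in which all intervals of length two have four elements. Such a lattice, of rank c, has the following properties.

- **(L1)** It has at least $\binom ct$ elements of rank t (Xue; see [H3, Lemma 2.10]).
- **(L2)** If rk G ≤ t < c, then G is the meet of the rank t elements above it. The dual statement also holds.
- **(L3)** If equality holds in (L1) for some 0 < t < c, the lattice is Boolean.

Property (L2) holds because an element of corank at least two is the meet of two of its covers.

For (L3), take a coatom C and an atom v ≰ C. By (L1), the rank t elements above v and those below C together exhaust rank t. A second atom not below C would, by (L2), lie below a rank t element that is not above v. This is impossible, so each coatom misses exactly one atom. The bottom element is a meet of at most c coatoms, so there are at most c atoms. There are at least 2^c elements, each a join of atoms, so the lattice is Boolean.

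**Lemma 2.** Let 𝒮 be a nonempty set of faces of rank t ≥ 1. The incidence matrix over 𝔽₂ between 𝒮 and the faces of rank t−1 has rank $B\ge|\mathcal S|^{(t-1)/t}$.

*Proof.* We use induction on t, for all graded meet-semilattices with intervals as above. The case t = 1 is clear.

Order the atoms, and let 𝒮_v consist of the members of 𝒮 whose first atom is v. Each G ∈ 𝒮_v covers some G′ ≱ v, and then G = G′ ∨ v. This gives an identity submatrix, so |𝒮_v| ≤ B.

Grouping rows and columns by first atom makes the matrix block triangular. Up to zero columns, the diagonal block of v is the incidence matrix of 𝒮_v in the semilattice of elements above v. By induction,

$$B\ge\sum_{\mathcal S_v\neq\emptyset}|\mathcal S_v|^{(t-2)/(t-1)}\ge|\mathcal S|\,B^{-1/(t-1)}.\qquad∎$$

### 3.2. Tight facets

Fix a shelling F_1,…,F_m. Call a ridge of F_j *old* if it lies in an earlier facet, and *new* otherwise. In the interval [∅,F_j], let

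- U_j be the set of faces contained in no old ridge;
- V_j be the set of faces contained in no new ridge.

Both sets are closed upwards in [∅,F_j]. The set U_j consists of the faces that first appear in F_j. The nonempty faces in V_j lie in no later facet and not in ∂X [H3, proof of Theorem 3.4].

The next lemma strengthens [H3, Lemma 3.2] by applying to *every* minimal face.

**Lemma 3.** If R is a minimal element of U_j, then V_j contains a face of rank D − rk R. The same holds with U_j and V_j exchanged.

*Proof.* If all ridges are old or all are new, the two sets are {F_j} and [∅,F_j], and the claim is clear.

Otherwise the old ridges generate a PL ball 𝒞 in the PL sphere ∂F_j. By Newman's theorem the new ridges also generate a ball, so the situation is symmetric. The proper faces in V_j are the interior faces of 𝒞. By minimality, R ∩ 𝒞 = ∂R.

Consider the double complex over 𝔽₂ with basis the pairs (H,G), where G is an interior face of 𝒞 and ∅ ≤ H ≤ G ∩ R. Its differentials are the coboundary in H and the boundary in G, with terms outside this basis omitted. The total degree is rk H − rk G.

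For fixed H, the G-complex computes the Borel–Moore homology of the part of the open star of H in the interior of 𝒞. (For H = ∅ this is the whole interior.) That space is a contractible manifold, so the homology is one-dimensional and lies in rank D−1. Its generator is the sum of the old ridges containing H. These generators form the augmented cochain complex of the sphere ∂R. Hence the total cohomology is nonzero in degree rk R − D.

For fixed G, strong regularity says that G ∩ R is a face. So the H-complex is acyclic unless G ∩ R = ∅, in which case it lies in total degree −rk G. Some G therefore has rank D − rk R. ∎

Write U_j[r] and V_j[r] for the numbers of rank r elements, and put

$$\eta_j=U_j[r]+V_j[r]-2\rho,\qquad E=f_k(X)-\tfrac12f_k(\partial X)-\rho m .$$

If U_j or V_j has a minimal element of rank c, then Lemma 3, (L1) and convexity give

$$U_j[r]+V_j[r]\ \ge\ \tbinom{D-c}{\kappa}+\tbinom{c}{\kappa}\ \ge\ 2\rho. \tag{3}$$

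So the η_j are nonnegative integers, and Σ η_j ≤ 2E.

Call F_j *tight* if η_j = 0. At most 2E facets are not tight. Let ℰ be the set of rank r faces that first appear in a facet that is not tight. Then

$$|\mathcal E|\le\sum_{\eta_j>0}(\eta_j+2\rho)\le 2(1+2\rho)E. \tag{4}$$

**Lemma 4.** Let i < r ≤ D−2, and let F = F_j be tight. Then U_j = [R,F] and V_j = [R′,F] for faces R, R′ whose ranks are i and D−i in some order. Combinatorially, F is the join of R and R′. If κ < i, then F is a simplex. Otherwise D = 2i+1 and r = i+1, and whichever of R, R′ has rank i+1 is a simplex.

*Proof.* Here 2 ≤ κ ≤ i. Since $\binom{D-i}{\kappa-1}>\binom{i-1}{\kappa-1}$, the second inequality in (3) is strict unless c ∈ {i, D−i}. So every minimal element of U_j or V_j has rank i or D−i, which is at most r.

Take R minimal in U_j, and R′ ∈ V_j of complementary rank. By equality in (3), every rank r element of U_j lies above R, and every rank r element of V_j lies above R′. By (L2) the same is true of the minimal elements. Hence U_j = [R,F] and V_j = [R′,F].

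Each ridge of F now contains exactly one of R and R′. Faces are meets of ridges, so G ↦ (G ∨ R, G ∨ R′) embeds [∅,F] in [R,F] × [R′,F]. Both posets have rank D, and in both the intervals of length two have four elements. Thus the set of maximal chains in the image is closed under changing one element. Such changes connect all maximal chains of the product, because its factors are shellable. So the embedding is an isomorphism, and F is the join of R and R′. In particular [∅,R] ≅ [R′,F] and [∅,R′] ≅ [R,F].

Finally, each factor of rank greater than κ is Boolean by (L3). ∎

### 3.3. The estimate

By (1), f_{i−1}(X) ≥ m/2.

**Case r < i.** Here ρ = 0. Repeated use of Lemma 2 gives $E\ge\frac12 f_k\ge\frac12(m/2)^{r/i}$.

**Case r = i.** Consider the mod 2 boundary map on faces of rank i. By Lemma 2 its rank is at least $(m/2)^{(i-1)/i}$.

If U_j contains a face of rank i−1, then U_j[i] ≥ D−i+1 > 2 ≥ 2ρ, so F_j is not tight. Thus, if a rank i face first appears in a tight facet F_j, its boundary lies in the ball F_1 ∪ … ∪ F_{j−1} and bounds there. The image of the boundary map is therefore spanned by the boundaries of members of ℰ. So $|\mathcal E|\ge(m/2)^{(i-1)/i}$, and (4) finishes this case.

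**Case i < r ≤ D−2.** We may assume E ≤ m/4, so at least m/2 facets are tight.

Let Γ be the set of rank r faces that are simplices. In the real vector space with one coordinate for each vertex, fix a generic subspace Λ of codimension r−1. For each G ∈ Γ, the subspace Λ contains a vector u_G, unique up to scale, whose support is exactly the vertex set of G. Let (B_s) be the Hilbert function of the projective points u_G, G ∈ Γ.

*Claim 1: B_{i−1} ≤ |ℰ|.*

Let p be a form of degree i−1 that vanishes at u_G for all G ∈ Γ ∩ ℰ. We show by induction along the shelling that p vanishes at every u_G.

Suppose G ∈ Γ first appears in a tight facet F. In the notation of Lemma 4, G ≥ R, so R is a simplex. Hence either F is a simplex, or G = R and F is the join of G and R′. In both cases G lies in a simplex H ≤ F of rank r+1.

The vectors of Λ supported on H form a plane. The facets of H not containing R appeared earlier, and there are rk R ≥ i of them. They give i pairwise nonproportional zeros of p in this plane. So p vanishes on the plane, and in particular at u_G.

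*Claim 2: B_i ≥ m/(4(i+1)(i+2)).*

Suppose we have T pairs S_t ≤ G_t ∈ Γ, with rk S_t = i and S_t ≰ G_{t′} whenever t′ > t. Evaluating the squarefree monomials of the S_t at the points $u_{G_t}$ gives a nonsingular triangular matrix, so B_i ≥ T. This is in the spirit of Alon and Kalai [AK].

If κ < i, each tight facet is a simplex and is the first or the last facet containing some rank i face. One of these two alternatives occurs for at least m/4 facets. In each of them, extend that face to a face of rank r. This gives m/4 pairs as required.

If κ = i, then d = 2i and r = i+1. By Lemma 4, each tight facet is the first or the last facet containing some member of Γ, so |Γ| ≥ m/4. Here, and only here, we use Adiprasito's theorem [Ad]: an i-dimensional simplicial complex that PL embeds in $\mathbb R^{2i}$ satisfies f_i ≤ (i+2)f_{i−1}.

Since X is a PL sphere or ball, the theorem applies to every nonempty subfamily of Γ. So some rank i face lies in at least one, and at most (i+1)(i+2), members of the subfamily. Starting from Γ, record such a face together with one member containing it, delete all members containing it, and repeat. This produces the required pairs.

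By the two claims and Lemma 1, $|\mathcal E|\ge\frac12\big(m/(4(i+1)(i+2))\big)^{(i-1)/i}$. Together with (4), this proves Theorem A. ∎

## 4. Counting faces by residues

Let Σ be a pure D-dimensional fan of pointed cones in a real vector space, or two copies of such a fan glued along a subfan. Let f_k count its cones of dimension k+1, and let m = f_{D−1}.

Fix a simplicial subdivision Σ′. Let ℛ be the graded ring of continuous functions that are polynomial on each cone of Σ′, with linear functions in degree one. This is the Stanley–Reisner ring of Σ′.

Choose generic linear forms x_1,…,x_D. In particular, x_1,…,x_e are coordinates on every e-dimensional subspace that is the span of a cone of Σ′ or an intersection of two such spans. We use them to identify the span of each e-dimensional cone G with $\mathbb R^e$. From now on, u_G denotes the point (0,…,0,1) of this span.

For a cone σ ∈ Σ′ with generators v_1,…,v_e and dual basis y_1,…,y_e, put

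$$\Phi_\sigma=|\det(v_1,\dots,v_e)|\,y_1\cdots y_e .$$

By genericity every y_j involves x_e, so Φ_σ(u_σ) ≠ 0. For G ∈ Σ of dimension e and p ∈ ℛ_s, define

$$I_G(p)=\sum_{\sigma\subseteq G,\ \dim\sigma=e}\frac{p|_\sigma}{\Phi_\sigma}.$$

This is Brion's localization sum (see [Kar, §1]), taken over a single cone. It is a rational function of degree s−e, regular at u_G.

A facet G′ of G spans a hyperplane $x_e=\lambda_{G'}(x_1,\dots,x_{e-1})$. Let ε(G,G′) be the sign of $x_e-\lambda_{G'}$ in the interior of G.

**Lemma 5.** If p ∈ ℛ_s and s < e = dim G, then

$$I_G(p)=\sum_{G'\text{ facet of }G}\varepsilon(G,G')\,\frac{I_{G'}(p)}{x_e-\lambda_{G'}}. \tag{5}$$

*Proof.* As a function of x_e, each p/Φ_σ vanishes at infinity and has at most simple poles. Let τ be the facet of σ opposite v_e, and write x_e − λ_τ = t·y_e. The determinants for σ and τ differ in absolute value by the factor |t|. So the residue at x_e = λ_τ is sign(t)·p|_τ/Φ_τ.

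Expand each p/Φ_σ in partial fractions and sum. The two terms from each interior wall cancel, because p is continuous. The remaining terms give (5). ∎

Now let L ⊆ ℛ be any graded ℝ[x_1,…,x_D]-submodule. Define

$$\operatorname{ev}_e(p)=\big(I_G(p)(u_G)\big)_{\dim G=e},\qquad \mu(s,e)=\dim\operatorname{ev}_e(L_s).$$

For e ≥ 2, let J_e(p) be the tuple of restrictions of the same functions I_G(p) to the plane x_1 = … = x_{e−2} = 0. Put

$$M^e=\bigoplus_sJ_e(L_s),\qquad Z=M^D/x_{D-1}M^D,\qquad z_s=\dim Z_s,\qquad H_s=\mu(s,D).$$

**Proposition 6.** We have z_s ≥ H_s and $\sum_{s<D}z_s=\mu(D-1,D-1)$. For 0 ≤ k ≤ D−2,

$$f_k\ \ge\ \sum_{s=0}^{D-1}w_sz_s,\qquad\text{where } w_s=\binom{D-1-s}{\kappa-1}. \tag{6}$$

*Proof.* Let s < e. On the plane with coordinates (a,b) = (x_{e−1},x_e), formula (5) reads

$$I_G(p)=a^{s-e+1}\sum_{G'}\pm\frac{I_{G'}(p)(u_{G'})}{b-c_{G'}a},\qquad c_{G'}=\lambda_{G'}(0,\dots,0,1).$$

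The numbers $c_{G'}$ are distinct. Otherwise the spans of two facets would share a nonzero vector with x_1 = … = x_{e−2} = 0, contrary to genericity. Since Σ is pure, it follows that J_e(p) = 0 if and only if ev_{e−1}(p) = 0.

Multiplication by x_{e−1} is injective on M^e, and ev_e factors through M^e/x_{e−1}M^e. Therefore

$$\mu(s,e-1)=\dim M^e_s=\sum_{t\le s}\dim\big(M^e/x_{e-1}M^e\big)_t\ \ge\ \sum_{t\le s}\mu(t,e),$$

and the inequality holds term by term. The case e = D gives the first two claims.

Clearly f_k ≥ μ(r,r). Apply the last display for e = r+1,…,D. After these κ summations, the coefficient of z_s is $\binom{r-s+\kappa-1}{\kappa-1}=w_s$. ∎

Put $\Delta_s=z_s+z_{D-1-s}-m$, and for s < i put $\beta_s=w_s-w_{D-1-s}\ge0$. Pair s with D−1−s, and use $\sum_{s<i}\binom{s}{\kappa-1}=\binom i\kappa$. This gives the identity

$$\sum_sw_sz_s=\rho m+\sum_{s<i}\beta_sz_s+\sum_{s<i}w_{D-1-s}\Delta_s+\begin{cases}\tfrac12w_i\Delta_i&D\text{ odd},\\0&D\text{ even}.\end{cases} \tag{7}$$

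## 5. Proof of Theorem C

The case k = d is trivial. Place X in an affine hyperplane that misses the origin. If X is a sphere, let Σ be the fan over X. If X is a ball, glue two copies of this fan along the fan over ∂X. The double has 2f_k(X) − f_k(∂X) cones of dimension k+1.

In both cases it suffices to prove f_k ≥ ρm for Σ. Let Σ′ be the barycentric subdivision and take L = ℛ. By Proposition 6 and (7), it suffices to show that H_s + H_{s′} ≥ m whenever s + s′ = D−1.

Let Σ′ have m′ maximal cones and h-vector (h_t). Let $Q_s\subseteq\mathbb R^{m'}$ be the space of vectors (p(u_σ))_σ with p ∈ ℛ_s.

By Reisner's theorem [St, II.4], ℛ is free over ℝ[x_1,…,x_D]. So ℛ/(x_1,…,x_{D−1}) has dimension h_0 + … + h_s in degree s, and x_D acts on it injectively. In degree D this quotient has dimension m′, and the facet monomials show that it maps onto $\mathbb R^{m'}$. Evaluation is therefore injective on it in all degrees up to D. Hence

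$$\dim Q_s=h_0+\dots+h_s. \tag{8}$$

The Dehn–Sommerville equations now give dim Q_s + dim Q_{s′} = m′.

Orient the sphere. For each maximal cone F of Σ, let o_F = ±1 compare this orientation with the one given by x_1,…,x_D. If deg p < D, then $\sum_Fo_FI_F(p)=0$ by (5), since the two terms from each ridge cancel. Thus Q_s and Q_{s′} are orthogonal complements for the nondegenerate form

$$\langle y,y'\rangle=\sum_F\sum_{\sigma\subseteq F}o_F\,y_\sigma y'_\sigma/\Phi_\sigma(u_F).$$

Suppose $(t_F)\in\mathbb R^m$ annihilates ev_D(ℛ_s). The vector with entry o_F t_F at each σ ⊆ F is orthogonal to Q_s, so it comes from some p ∈ ℛ_{s′}. Then

$$I_F(p)(u_F)=o_F\,t_F\,I_F(1)(u_F).$$

The function I_F(1) is nonzero, by (5) and induction on dimension. It depends on the forms x_j only through a scalar factor, so for generic forms I_F(1)(u_F) ≠ 0. Thus the annihilator of ev_D(ℛ_s) embeds in ev_D(ℛ_{s′}), and H_{s′} ≥ m − H_s. ∎

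## 6. Proof of Theorem B

For a nonsimplicial polytope, the numbers H_s do not come with a ring structure to which Macaulay's theorem applies. We apply that theorem to the simplex facets alone. The hard Lefschetz theorem then shows that the remaining facets more than repay the loss.

Let Σ be the face fan of P, and let Σ′ be a simplicial subdivision with no new rays. Let ℓ be the strictly convex conewise linear function that equals 1 on ∂P. We use two facts about combinatorial intersection cohomology.

- **(IH1)** [BBFK, BL; see Kar, §1]. The intersection cohomology sheaf ℒ, defined on the subfans of Σ, embeds as a graded subsheaf in the sheaf of Σ′-conewise polynomial functions. It contains the constants and is closed under multiplication by Σ-conewise polynomials. Every section over a subfan extends to Σ.
- **(IH2)** [Kar]. Put L = ℒ(Σ) and IH = L/(x_1,…,x_D)L. Then $\ell^{D-2s}:IH_s\to IH_{D-s}$ is bijective for s ≤ D/2.

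Consequently, every graded ℝ[ℓ]-module quotient Y of IH satisfies

$$\dim Y_{D-s}\le\dim Y_s\qquad(s\le D/2). \tag{9}$$

This use of hard Lefschetz is dual to that of Björner and Ekedahl [BE].

We apply §4 to this L. Put

$$q=D-1-i,\qquad \tau_s=z_s-H_s\ge0,\qquad \xi=2f_{D-2}(P)-Dm=\sum_{F\text{ facet}}\big(f_{D-2}(F)-D\big).$$

At most ξ facets of P are not simplices.

### Step 1. We have $\mu(e,e)=f_{e-1}$ for all e.

For each e-dimensional cone G we construct t_G ∈ L_e that vanishes on all other cones of dimension at most e and has I_G(t_G) = ±1. For the origin, take the constant 1.

In general, pick a facet G′ of G. The section $(x_e-\lambda_{G'})t_{G'}$ on G vanishes on ∂G. Extend it by zero to the e-skeleton of Σ, and then to all of Σ by (IH1). Formula (5), applied to $t_{G'}$, gives I_G(t_G) = ±1.

In particular H_D = m. Proposition 6 also gives $\sum_{s<D}z_s=f_{D-2}$, so

$$\sum_{s=0}^{D-1}\Delta_s=\xi. \tag{10}$$

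### Step 2. Consequences of hard Lefschetz.

The function ℓ is linear on each maximal cone F, so I_F(ℓp) = ℓ|_F · I_F(p). Hence Z and $N=\bigoplus_s\operatorname{ev}_D(L_s)$ are quotient modules of L over ℝ[x_1,…,x_D,ℓ]. Both are killed by x_1,…,x_{D−1}. Also, Z maps onto N, and x_D acts injectively on N.

First apply (9) to N/x_DN, whose degree t part has dimension H_t − H_{t−1}. Summing over t ≤ s, where s ≤ q, gives m − H_{D−1−s} ≤ H_s. By symmetry,

$$H_s+H_{D-1-s}\ge m\quad\text{and}\quad\Delta_s\ge0\qquad(0\le s\le D-1). \tag{11}$$

Next apply (9) to Y = Z/x_DZ. The space x_DZ_{s−1} maps onto x_DN_{s−1}, so

$$z_s-z_{s-1}\le\dim Y_s\le z_s-H_{s-1}.$$

For 1 ≤ s ≤ q we obtain $z_{D-s}-z_{D-1-s}\le z_s-H_{s-1}$, which says

$$\Delta_{s-1}\le\Delta_s+\tau_{s-1}.$$

Since $\Delta_s=\Delta_{D-1-s}$, every Δ_s is at most $\Delta_q+\sum_{t<i}\tau_t$. By (10),

$$\Delta_q+\sum_{s<i}\tau_s\ \ge\ \xi/D. \tag{12}$$

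### Step 3. The gain from nonsimplex facets.

Until Step 6, assume i ≤ r ≤ D−2, that is, 2 ≤ κ ≤ q+1. Put $W=w_{i-1}=\binom{q+1}{\kappa-1}$. Let δ = 1 if D is even and δ = 2 if D is odd. Then

$$w_i=\frac{q+2-\kappa}{q+1}W\ge\frac W{q+1},\qquad \beta_s\ge w_{i-1}-w_i=\frac{\kappa-1}{q+1}W\ge\frac W{q+1}\quad(s<i).$$

The coefficient of Δ_q in (7) is w_i/δ. Combining (6), (7), (11) and (12) gives

$$f_k(P)\ \ge\ \rho m+\sum_{s<i}\beta_sH_s+\frac{W\xi}{\delta(q+1)D}. \tag{13}$$

### Step 4. The simplex facets.

Let A_s be the dimension of the projection of ev_D(L_s) onto the coordinates of the simplex facets. Then H_s − ξ ≤ A_s ≤ H_s.

By (IH1), L restricts onto the Stanley–Reisner ring of the subfan generated by these facets. For a simplex facet, I_F(p)(u_F) = p(u_F)/Φ_F(u_F). So (A_s) is the Hilbert function of a finite, possibly empty, set of projective points, and Lemma 1 applies.

Put ν = n−D and $A_s^*=\binom{\nu+s}{s}$. For s ≤ i, this is the partial sum h_0 + … + h_s of the h-vector of C(D,n). For a simplicial polytope, f_k = Σ_s w_s(h_0 + … + h_s). The Dehn–Sommerville equations and (7) therefore give

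$$m^*=A_q^*+A_i^*\ge\delta A_i^*,\qquad f_k(C(D,n))=\rho m^*+\Psi,\quad\text{where }\Psi=\sum_{s<i}\beta_sA_s^*.$$

Let $\theta=1-2\xi/m^*$. By (11),

$$A_q+A_i\ge m^*-2\xi=\theta\,(A_q^*+A_i^*).$$

So $A_t\ge\theta A_t^*$ for t = q or t = i. Since q ≥ i−1, Lemma 1 gives $H_s\ge A_s\ge\theta A_s^*$ for all s < i. Substituting in (13),

$$f_k(P)\ \ge\ \rho m+\Psi+\xi\left(\frac{W}{\delta(q+1)D}-\frac{2\Psi}{m^*}\right). \tag{14}$$

### Step 5. The coefficient of ξ is positive.

For 1 ≤ s ≤ i−1 we have r−s+1 ≥ 2, and so

$$\frac{w_{s-1}A^*_{s-1}}{w_sA^*_s}=\frac{D-s}{r-s+1}\cdot\frac{s}{\nu+s}\le\frac{D^2}{8\nu}.$$

Using β_s ≤ w_s and $A_{i-1}^*\le(i/\nu)A_i^*$, we get

$$\Psi\le\frac{WA^*_{i-1}}{1-D^2/(8\nu)}\le\frac{W\,i\,m^*}{\delta\,(\nu-D^2/8)}.$$

Because n ≥ D³, we have ν − D²/8 > D³/2 ≥ 2i(q+1)D. So the coefficient of ξ in (14) is positive. This proves the inequality of Theorem B for i−1 ≤ k ≤ D−3.

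Suppose f_k(P) = f_k(C(D,n)) for such a k. Then ξ = 0, so P is simplicial. Also $m=m^*$, and $H_s=A_s^*$ for all s < i. By (8), H_1 = f_0(P) − D + 1, and since i ≥ 2 it follows that P has n vertices. By the equality case of McMullen's upper bound theorem [McM], P is neighborly.

### Step 6. The remaining values of k.

The case k = D−1 is trivial, and the case k = D−2 is the inequality ξ ≥ 0.

For k < i−1 we have ρ_k = 0. Wegner [W] proved that the f-vector of a polytopal complex satisfies the Kruskal–Katona inequalities. Hence $f_{i-1}(P)\ge\binom ni$ implies $f_k(P)\ge\binom n{k+1}$, and the second inequality is strict if the first is. This gives both the bound and the equality statement. ∎

## 7. Proof of Proposition D

Write λ = f_1 − f_4/2. For a triangulated closed 4-manifold, counting ridges gives 2f_3 = 5f_4, and counting in edge links gives 3f_2 − 6f_3 + 10f_4 = 2f_1. Hence λ = 3f_0 − 3χ.

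Take two strongly regular closed surfaces:

- S has a vertices and consists of 20-gons, twenty at each vertex;
- T has b vertices and consists of triangles, thirty at each vertex.

They exist as quotients of regular hyperbolic tilings, by residual finiteness of triangle groups. The f-vector of S is (a, 10a, a), and χ(T) = −4b.

Let Y_1 be the product of S with the boundary of a tetrahedron. It has f_1 = 46a and f_4 = 4a, so λ = 44a. Its Euler characteristic is −16a.

Let Y_2 be a staircase triangulation of T × T. It has f_0 = b² and χ = 16b², so λ = −45b².

Let Y be the disjoint union of b² copies of Y_1, a copies of Y_2, and the boundary of a 5-simplex. This is a disconnected, strongly regular closed 4-manifold with χ = 2. Its face lattice is therefore Eulerian of rank 6. Moreover, λ(Y) = 12 − ab² < 0.

Take n maximal with $f_4(Y)\ge f_4(C(5,n))=2\binom{n-3}{2}$. Then

$$f_1(Y)<\tfrac12f_4(Y)<\tbinom{n-2}{2}<\tbinom n2=f_1(C(5,n)).\qquad∎$$
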